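\documentclass[aps,12pt,tightenlines,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}\newcommand{\ee}{\end{equation}}
\def\St{S^{\mathrm{tot}}}
\def\DD{{\cal D}} \def\WW{{\cal W}} \def\PP{{\cal P}}
\def\Pm{P_{\mathrm{max}}} \def\GG{\mathsf{G}}

\begin{document}
\title{Sharp Clausius inequality and power dissipation in stochastic motors far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stationary Markov motors that exchange heat with any number of reservoirs and work against an adjustable load. We show that the zero in the Clausius inequality can be replaced by an explicit function of the mean velocities at two loads and of two lengths characterizing the motor. From this we obtain the least dissipation compatible with maximum power, the highest efficiency at maximum power, and the optimal trade-off between power and dissipation. The results hold on any finite network and at any distance from equilibrium, provided that a heavier load never speeds up a forward step or slows down a backward one. A single family of motors shows that they cannot be improved.
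\end{abstract}

\maketitle

Stochastic dynamics allows one to ask how much a motor must dissipate when it delivers its maximum power. Gaveau, Moreau and Schulman \cite{GMS} found that close to detailed balance, with the stationary distribution held fixed, the dissipation is comparable to the power. They suggested that the corresponding factor $1/2$ has a wider validity. Particular models have since been found to exceed this factor \cite{SS,Seifert,VKL}. Here we determine the optimal law that replaces it, for an arbitrary network whose stationary distribution is free to follow the load. The law is a consequence of a strengthened Clausius inequality, which we establish first.

As in Ref.~\cite{GMS}, the system has finitely many states and jumps from $y$ to $x$ with probability $R_{xy}$ in one unit of time. A pair $x\ne y$ with $R_{xy}>0$ is called a link. Links can be crossed in both directions, they connect all the states, and each is coupled to one reservoir, of inverse temperature $\beta_{xy}>0$ (we set $k_B=1$). In the transition $y\to x$ the system advances by $d_{xy}=-d_{yx}$ against a force $f$, the load. The links with $d_{xy}\neq0$ are said to be loaded. For the moment we suppose that they have a common temperature $T=1/\beta$, while the temperatures of the other links are arbitrary. The load ranges over an interval starting at $0$, on which $R$ is continuous and the set of links is fixed. Local detailed balance reads
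\be
\label{ldb}
\ln\frac{R_{xy}}{R_{yx}}=(\delta\St)_{xy}=S^0_{xy}-\beta f d_{xy}\,,
\ee
with $S^0$ independent of $f$. For a heat engine whose states have entropy $s(x)$ and energy $E(x)$, one has $S^0_{xy}=s(x)-s(y)-\beta_{xy}[E(x)-E(y)]$. The chemical work of a fuel may also be included in $S^0$.

Equation (\ref{ldb}) alone says nothing about maximum power: multiplying all jump probabilities by a common function of $f$ preserves it and can move the maximum at will. We therefore make one kinetic assumption. \textit{If $d_{xy}\ge0$, then $R_{xy}$ is a nonincreasing and $R_{yx}$ a nondecreasing function of $f$} (for $x\ne y$). In particular, unloaded links do not feel the load. The assumption holds for Arrhenius rates with any load sharing factors in $[0,1]$, and for Metropolis and Fermi rates.

Let $p$ be the stationary distribution and $J_{xy}=R_{xy}p(y)-R_{yx}p(x)$ the stationary current. The velocity, the power released ($-\PP$ in Ref.~\cite{GMS}) and the entropy production are
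\be
\label{defs}
v=\frac12\sum_{x,y}J_{xy}d_{xy}\,,\qquad P=fv\,,\qquad
\DD=\frac12\sum_{x,y}J_{xy}\ln\frac{R_{xy}p(y)}{R_{yx}p(x)}\,.
\ee
Stationarity gives $\sum_{x,y}J_{xy}[F(x)-F(y)]=0$ for every function $F$. Hence $\DD=\frac12\sum_{x,y} J_{xy}(\delta\St)_{xy}=-\sum_\nu\beta_\nu Q_\nu$, where $Q_\nu$ is the heat received from reservoir $\nu$ per unit time. The Clausius inequality is $\sum_\nu\beta_\nu Q_\nu\le0$.

Fix a load $f>0$ at which $v>0$, and a lighter load $f'<f$. Primes denote quantities at $f'$. Put $\epsilon=\beta(f-f')$ and $\rho_{xy}=R'_{xy}/R_{xy}$. Our assumptions give
\be
\label{rho}
\rho_{xy}=e^{\epsilon d_{xy}}\rho_{yx}\,,\qquad\text{and}\qquad
\rho_{yx}\le1\le\rho_{xy}\quad\text{if } d_{xy}\ge0\,.
\ee

We shall compare the two stationary states by splitting the motion into channels. Channel $i$ has a length $u_i>0$ and forward and backward fluxes $K_i^\pm>0$, such that
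\be
\label{ch1}
v=\sum_i u_i(K_i^+-K_i^-)\,,\qquad
\DD\ge\sum_i(K_i^+-K_i^-)\ln\frac{K_i^+}{K_i^-}\,.
\ee
We require that the same fluxes also give the velocity at the lighter load, in the form
\be
\label{ch2}
v'=\kappa\sum_i u_iM_i\left(e^{\epsilon u_i}K_i^+-K_i^-\right),
\ee
with coefficients that satisfy, for two lengths $0<a\le\Lambda$,
\be
\label{ch3}
\kappa\ge1\,,\qquad e^{-\epsilon\Lambda}\le M_i\le1\,,\qquad
M_ie^{\epsilon u_i}\ge e^{-\epsilon(\Lambda-a)}\,.
\ee
Every motor admits two such splittings, each with its own pair $(a,\Lambda)$.

The first uses Hill's cycle fluxes \cite{Hill}, whose construction we recall. The weight of a set of transitions is the product of their probabilities. By the Markov chain tree theorem \cite{Hill}, $p(y)=Z_y/Z$, where $Z_y$ is the total weight of the spanning trees directed towards $y$ and $Z=\sum_yZ_y$. Adding $y\to x$ to such a tree gives a graph in which one transition leaves each state and whose only cycle contains $y\to x$. Every such graph arises exactly once. For a directed self-avoiding cycle $c$, let $Zj_c$ be the total weight of the graphs whose cycle is $c$. Then $R_{xy}p(y)$ is the sum of $j_c$ over the cycles containing $y\to x$. The cycle $y\to x\to y$ cancels in $J_{xy}$, so we discard cycles of this kind. If $\bar c$ is the reverse of $c$, reversing the cycle in each graph shows that $\ln(j_c/j_{\bar c})$ is the sum of (\ref{ldb}) along $c$. With $u_c$ the sum of $d_{xy}$ along $c$, it follows that
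\be
\label{cyc}
v=\sum_{\{c,\bar c\}}u_c(j_c-j_{\bar c})\,,\qquad
\DD=\sum_{\{c,\bar c\}}(j_c-j_{\bar c})\ln\frac{j_c}{j_{\bar c}}\,.
\ee
We take as channels the cycles with $u_c>0$, and set $K_c^+=j_c$, $K_c^-=j_{\bar c}$. All terms of $\DD$ are nonnegative, so (\ref{ch1}) holds. Define the \textit{geometric lengths}
\be
\label{geo}
a=\min_{c:\,u_c>0}u_c\,,\qquad \Lambda=\sum_{\mathrm{links}}|d_{xy}|\,.
\ee

To check (\ref{ch2}) and (\ref{ch3}) we count factors in the weights, a device used for stationary probabilities in Ref.~\cite{count}. The trees, and the graphs we have kept, use each link at most once. When $f$ is changed to $f'$, a link therefore multiplies a weight by $1$, $\rho_{xy}$ or $\rho_{yx}$. By (\ref{rho}) these three numbers lie between $\max(\rho_{xy},\rho_{yx})$ and $e^{-\epsilon|d_{xy}|}$ times this maximum. Let $\rho^*$ be the product of the maxima over all links. Both $Z$ and $Zj_{\bar c}$ are then multiplied by factors in $[e^{-\epsilon\Lambda}\rho^*,\rho^*]$. Consequently $j'_{\bar c}=\kappa M_cj_{\bar c}$, with $\kappa=\rho^*Z/Z'\ge1$ and $e^{-\epsilon\Lambda}\le M_c\le1$. By (\ref{ldb}), $j'_c/j'_{\bar c}=e^{\epsilon u_c}j_c/j_{\bar c}$, so (\ref{cyc}) at the load $f'$ is (\ref{ch2}). The last condition in (\ref{ch3}) follows from $u_c\ge a$.

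The lengths (\ref{geo}) require no knowledge of the rates, but $\Lambda$ grows with the number of loaded links. The second splitting makes no reference to the size of the network. It uses the Poisson equation, a standard tool in the perturbation theory of Markov chains \cite{Poisson}. Let $h$ solve
\be
\label{poisson}
\sum_{x\ne y}R'_{xy}u_{xy}=v'\quad\text{for all } y\,,\qquad
u_{xy}\equiv d_{xy}+h(x)-h(y)\,.
\ee
A solution exists because $v'$ is the average of $\sum_xR'_{xy}d_{xy}$ under $p'$, and it is unique if we require $\min h=0$. The difference $h(x)-h(y)$ is the mean lead that a motor started in $x$ eventually gains over one started in $y$. Let $L=\max h$ be the largest such lead, and define the \textit{dynamical lengths}
\be
\label{dyn}
a=\max_{\mathrm{links}}|d_{xy}|\,,\qquad\Lambda=a+L\,.
\ee
Any upper bound on $L$ may be used in its place.

The channels are now the transitions $y\to x$ with $u_{xy}>0$, with $K^+=R_{xy}p(y)$ and $K^-=R_{yx}p(x)$. Then (\ref{ch1}) follows from (\ref{defs}) and stationarity. Multiply (\ref{poisson}) by $p(y)e^{-\epsilon h(y)}$, sum over $y$, and group the two directions of each link. Since $\rho_{xy}e^{-\epsilon h(y)}=e^{\epsilon u_{xy}}\rho_{yx}e^{-\epsilon h(x)}$, the result is
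\be
\label{identity}
v'\sum_yp(y)e^{-\epsilon h(y)}
=\sum_{u_{xy}>0}u_{xy}\,\rho_{yx}e^{-\epsilon h(x)}
\left[e^{\epsilon u_{xy}}R_{xy}p(y)-R_{yx}p(x)\right].
\ee
This is (\ref{ch2}), with $1/\kappa=\sum_yp(y)e^{-\epsilon h(y)}\le1$, $M=\rho_{yx}e^{-\epsilon h(x)}$ and $Me^{\epsilon u}=\rho_{xy}e^{-\epsilon h(y)}$. If $d_{xy}\ge0$, then (\ref{rho}) gives $e^{-\epsilon a}\le\rho_{yx}\le1\le\rho_{xy}$, and (\ref{ch3}) follows from $0\le h\le L$. If $d_{xy}<0$, then $\rho_{xy}\le1\le\rho_{yx}$, so that $e^{-\epsilon L}\le M\le Me^{\epsilon u}\le1$, and (\ref{ch3}) holds again.

From now on $(a,\Lambda)$ is either of the pairs (\ref{geo}) and (\ref{dyn}). Write $v_i=u_i(K_i^+-K_i^-)$. If $v_i\le0$, the $i$th term of the sum in (\ref{ch2}) is at least $M_iv_i\ge v_i$. If $v_i>0$, put $\alpha_i=u_i^{-1}\ln(K_i^+/K_i^-)>0$. Dropping the index, the term is then $v_i$ times
\be
\label{two}
M\,\frac{e^{(\alpha+\epsilon)u}-1}{e^{\alpha u}-1}
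=Me^{\epsilon u}\,\frac{1-e^{-(\alpha+\epsilon)u}}{1-e^{-\alpha u}}\,.
\ee
The logarithmic derivative in $u$ of the fraction on the left is $[\psi((\alpha+\epsilon)u)-\psi(\alpha u)]/u$, where $\psi(t)=t/(1-e^{-t})$ is increasing. That fraction thus increases with $u$. For the fraction on the right $\psi$ is replaced by the decreasing function $t/(e^t-1)$, so it decreases with $u$. We use the left side when $u\ge a$ and the right side when $u\le a$. In both cases (\ref{ch3}) shows that (\ref{two}) is at least
\be
\label{r}
r(\alpha)\equiv e^{-\epsilon\Lambda}\,\frac{e^{(\alpha+\epsilon)a}-1}{e^{\alpha a}-1}
=e^{-\epsilon\Lambda}\left[e^{\epsilon a}+\frac{e^{\epsilon a}-1}{e^{\alpha a}-1}\right],
\ee
which is a decreasing convex function of $\alpha>0$.

Let $V\ge v$ be the sum of the positive $v_i$, and let $\bar\alpha=V^{-1}\sum_{v_i>0}v_i\alpha_i$. By (\ref{ch1}), $\bar\alpha\le\DD/V\le\DD/v$. Jensen's inequality gives
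\be
\label{jensen}
v'/\kappa\ge V\,r(\bar\alpha)-(V-v)\,.
\ee
If $r(\bar\alpha)>1$, the right side is at least $v\,r(\bar\alpha)>0$, and since $\kappa\ge1$ we get $v'\ge v\,r(\bar\alpha)$. In all cases, therefore,
\be
\label{master}
r(\DD/v)\le r(\bar\alpha)\le\max(1,v'/v)\,.
\ee
Solving for $\DD$ by means of (\ref{r}) gives the central result, the \textit{sharp Clausius inequality}
\be
\label{clausius}
\sum_\nu\beta_\nu Q_\nu=-\DD\le-\frac va\,\ln\frac{q-1}{q-e^{\epsilon a}}\,,\qquad
q\equiv e^{\epsilon\Lambda}\max(1,v'/v)\,.
\ee
Note that (\ref{master}) guarantees $q>e^{\epsilon a}$. \textit{Given the two lengths, two points of the force--velocity curve impose a strictly positive entropy production, whatever the network and however strong the driving.} We show at the end that the bound is optimal.

If the rates are differentiable, we may let $f'\to f$. With $\chi=\max(0,-dv/df)$ this yields
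\be
\label{mob}
\DD\ge\frac va\,\ln\frac{T\chi+\Lambda v}{T\chi+(\Lambda-a)v}
\ge\frac{v^2}{T\chi+(\Lambda-a/2)v}\,,
\ee
where the second step is the convexity of $1/t$. Here $L$, which is continuous in the load, is evaluated at $f$. The last expression resembles the thermodynamic uncertainty relation \cite{TUR}, which has the diffusion coefficient in the denominator. Inequality (\ref{mob}) involves mean values only. Mean values also enter the stalling bound of Ref.~\cite{stall}, but there the force acts on a single link and must be tuned until its current vanishes. The response of currents and cycle fluxes to finite changes of the rates has been studied recently in Refs.~\cite{BaoLiang,QiuGe}, with the most explicit results for local perturbations. In (\ref{clausius}) the load may act on all links at once.

The derivation extends in several directions. It uses only off-diagonal elements of $R$, so it holds unchanged in continuous time. With the geometric lengths, the loaded links may also have different temperatures, so that $\beta_{xy}$ appears in (\ref{ldb}). In that case define $\beta$ as the minimum of $u_c^{-1}\sum_{c}\beta_{xy}d_{xy}$ over the cycles with $u_c>0$, the sum running along $c$. Suppose that $\beta>0$, and put $\Lambda=\beta^{-1}\sum_{\mathrm{links}}\beta_{xy}|d_{xy}|$. The counting of factors is the same, and now $j'_c/j'_{\bar c}\ge e^{\epsilon u_c}j_c/j_{\bar c}$. Thus (\ref{ch2}) holds with ``$\ge$'', which is all that (\ref{jensen}) requires.

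The dynamical version covers diffusion in any dimension as well. Take smooth periodic coefficients, a diffusion matrix $\GG>0$, and a load along the unit vector $\mathbf n$. The stationary current is $\mathbf j=\GG[(\mathbf F-\beta f\mathbf n)p-\nabla p]$, with $v=\int\mathbf j\cdot\mathbf n$ and $\DD=\int\mathbf j\cdot\GG^{-1}\mathbf j/p$. Equation (\ref{poisson}) becomes $\nabla\cdot\GG\mathbf u+(\mathbf F-\beta f'\mathbf n)\cdot\GG\mathbf u=v'$, where $\mathbf u=\mathbf n+\nabla h$. Integrating it against $pe^{-\epsilon h}$ gives
\be
v'\int pe^{-\epsilon h}=\int e^{-\epsilon h}\left(\mathbf j\cdot\mathbf u+\epsilon\,p\,\mathbf u\cdot\GG\mathbf u\right).
\ee
Let $V\ge v$ be the integral of the positive part of $\mathbf j\cdot\mathbf u$. The Cauchy--Schwarz inequality gives $V^2\le\DD\int p\,\mathbf u\cdot\GG\mathbf u$. Hence (\ref{jensen}) holds with $\bar\alpha=\DD/V$ and $r(\alpha)=e^{-\epsilon L}(1+\epsilon/\alpha)$, and (\ref{master}) is valid in its limiting form $a\to0$, $\Lambda=L$.

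We now turn to power production. Introduce the work done against the load over our two lengths, in units of $T$:
\be
w=\beta fa\,,\qquad\Omega=\beta f\Lambda\,.
\ee
Suppose that $P$ has a positive local maximum at $f$. For $f'$ slightly below $f$ we have $v'/v\le f/f'$, so that $q\le1+\epsilon(\Lambda+T/f)+O(\epsilon^2)$. The logarithm in (\ref{clausius}) decreases with $q$. Letting $\epsilon\to0$, we find that \textit{at maximum power the dissipation obeys}
\be
\label{maxpower}
\frac{T\DD}{P}\ge g\equiv\frac1w\,\ln\frac{1+\Omega}{1+\Omega-w}\ge\frac1{1+\Omega-w/2}\,.
\ee
The same is true if $P$ is maximized over further parameters together with $f$.

The power dissipation $\DD_\WW$ of Ref.~\cite{GMS} weights the entropy production of each link by its temperature. It is therefore at least $T_{\min}\DD$, where $T_{\min}$ is the lowest temperature, and at maximum power
\be
\label{sust}
\frac{P}{P+\DD_\WW}\le\frac1{1+g\,T_{\min}/T}\,.
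\ee
For $T=T_{\min}$ and $\Omega\to0$ the right side is the factor $1/2$ of Ref.~\cite{GMS}. Its authors later named this ratio the sustainable efficiency, and extended the bound $1/2$ to a class of situations away from equilibrium \cite{GMS2}. For a heat engine between two temperatures $T_h>T_c$, energy conservation gives $T_c\DD=\eta_CQ_h-P$, with $\eta_C=1-T_c/T_h$. Its efficiency at maximum power thus satisfies
\be
\label{heat}
\frac P{Q_h}\le\frac{\eta_C}{1+g\,T_c/T}\,.
\ee
As $\Omega\to0$ this tends to $\eta_C/2$ if $T=T_c$ and to $\eta_C/(2-\eta_C)$ if $T=T_h$. These values are known from linear response and from weakly dissipative cycles \cite{VdB,EKLV}.

For an isothermal chemical motor, whose efficiency is $\eta=P/(P+T\DD)$, the unknown optimal load can be eliminated. Use the geometric lengths and put $m=\Lambda/a$. If all loaded steps have the length $a$, then $m$ is simply their number. Suppose that the fuel supplies at most $\mu T$ per advance $a$, meaning that the sum of $S^0$ along any cycle with $u_c>0$ is at most $\mu u_c/a$. Then $\bar\alpha\le(\mu-w)/a$, so (\ref{master}) also holds with $(\mu-w)/a$ in place of $\DD/v$. The argument leading to (\ref{maxpower}) now gives $w+wg\le\mu$. At fixed $m$ the function $wg=\ln\{(1+mw)/[1+(m-1)w]\}$ increases with $w$, whereas $g=\int_{m-1}^m dt/(1+tw)$ decreases. Hence $w\le w^*$, where $w^*$ solves $w+wg=\mu$, and $\eta\le1/[1+g(w^*)]$. Thus \textit{the efficiency at maximum power is bounded by the fuel and the geometry alone}:
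\be
\label{fuel}
\eta\le\frac{w^*}{\mu}\,,\qquad w^*+\ln\frac{1+mw^*}{1+(m-1)w^*}=\mu\,.
\ee
For small $\mu$ the bound is $\frac12+\frac{2m-1}{16}\mu+O(\mu^2)$.

The closest earlier results are those of Refs.~\cite{Seifert,VKL}. Seifert \cite{Seifert} expressed the efficiency at maximum power of unicyclic and strongly coupled machines through logarithmic derivatives of one-way fluxes, which enter as model-dependent parameters. He found that it can approach 1, and that no universal value exists for weakly coupled machines. Van den Broeck, Kumar and Lindenberg \cite{VKL} obtained an upper bound equivalent to (\ref{maxpower}) with $\Omega=w$, for a motor consisting of one activated step. We see that their bound holds for every network with a single loaded link, and for every ring whose steps all point forward. It fails when $m>1$, as the example below shows, and (\ref{maxpower}) takes its place. Neither tight coupling nor the absence of slipping cycles is needed.

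Inequality (\ref{master}) also limits how much dissipation can be saved by giving up some power. Let $f$ again be any load with $P>0$, let $\Pm$ be the supremum of the power over all loads, and put $z=T\DD/P$. If the dynamical lengths are used, take for $L$ its largest value on $[0,f]$. Choose $f'=(1-\lambda)f$ and multiply (\ref{master}) by $1-\lambda$. The right side becomes $\max(1-\lambda,P'/P)\le\Pm/P$, and we obtain the \textit{power--dissipation trade-off}
\be
\label{front}
\frac{\Pm}P\ge\sup_{0<\lambda<1}\;(1-\lambda)\,e^{-\Omega\lambda}\,
\frac{e^{w(z+\lambda)}-1}{e^{wz}-1}\,.
\ee
The last fraction is at least $1+\lambda/z$. For $\lambda=1/(\Omega+2)$ we have $(1-\lambda)e^{-\Omega\lambda}\ge\exp[-\frac1{\Omega+1}-\frac\Omega{\Omega+2}]\ge1/e$. Therefore, at every such load,
\be
\label{simple}
T\DD\ge\frac{P^2}{e\,(\Omega+2)\,\Pm}\,.
\ee
This makes quantitative the finding of Ref.~\cite{GMS} that power requires dissipation. \textit{A sequence of motors can approach reversible efficiency at a fixed fraction of their maximum power only if $\Omega$ diverges.}

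For $\Omega\to0$ and $z\le1$, (\ref{front}) reduces to $P/\Pm\le4\eta(1-\eta)$, with $\eta=1/(1+z)$. This is the optimal front of linear response \cite{RH,ARM}. Almanza-Marrero, Rold\'an and Manzano \cite{ARM} recently raised the question of extending such fronts beyond that regime, and (\ref{front}) answers it for power and efficiency within the present class of motors. The general trade-offs of Refs.~\cite{SST,PS,VLV} do hold far from equilibrium. They contain a kinetic coefficient, the variance of the output or a nonequilibrium conductance, and do not by themselves relate the dissipation to $P/\Pm$.

It remains to show that the bounds are optimal, and one example does this. Given $0<a\le\Lambda$ and $\mu>0$, write $\Lambda-a=Nb$ with $N\ge0$ an integer and $0<b\le a$. The motor is a ring $1\to2\to3\to1$, with a chain of inactive states $x_1,\dots,x_N$ attached at $x_0\equiv1$. The step $3\to1$ has length $a$, each step $x_{k-1}\to x_k$ has length $b$, and the other two links are unloaded. For $0\le w\le\mu$, and up to a common constant small enough to make $R$ stochastic, the jump probabilities are
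\be
\label{example}
\begin{gathered}
R_{21}=R_{12}=R_{32}=R_{23}=1\,,\qquad R_{13}=\xi e^\mu\,,\qquad R_{31}=\xi e^{w}\,,\\
R_{x_kx_{k-1}}=1\,,\qquad R_{x_{k-1}x_k}=\zeta e^{\beta fb}\,,
\end{gathered}
\ee
where $0<\xi,\zeta<1$. The chain is a trap from which the load helps the motor to escape. Equation (\ref{ldb}) and the kinetic assumption hold. The motor can be regarded as a chemical motor consuming $\mu T$ per turn. It is also a heat engine if the link $\{1,2\}$ is coupled to any $\tilde\beta\ne\beta$ and all others to $\beta$. For this take $E(2)-E(1)=\mu/(\beta-\tilde\beta)$, and let $s-\beta E$ equal $-\mu$ in states 2 and 3 and $-k\ln\zeta$ in state $x_k$.

The geometric lengths of this motor are $(a,\Lambda)$. At $\xi=0$ the network is a connected tree, so (\ref{poisson}) is solved by $u\equiv0$ and $L=Nb$. By continuity the dynamical lengths also tend to $(a,\Lambda)$ as $\xi\to0$, uniformly in the load. No current flows in the chain. The ring current $J$ satisfies $J=p(1)-p(2)=p(2)-p(3)=\xi[e^\mu p(3)-e^wp(1)]$, whence
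\be
J=\frac{\xi\,(e^\mu-e^w)}{1+2\xi e^\mu}\,p(1)\,,\qquad
\frac1{p(1)}=3-\frac{3J}{p(1)}+\sum_{k=1}^N\zeta^{-k}e^{-k\beta fb}\,.
\ee
Moreover $v=aJ$ and $\DD=J(\mu-w)$. Let $\xi\to0$ and then $\zeta\to0$. Up to a factor independent of $f$, and with a relative error that vanishes uniformly,
\be
\label{limit}
v(f)= e^{\beta f(\Lambda-a)}\left(e^\mu-e^{\beta fa}\right).
\ee

Since $a\DD/v=\mu-w$, the curve (\ref{limit}) satisfies $v'/v=r(\DD/v)$ identically. Hence (\ref{clausius}) becomes an equality for every pair of loads with $v'\ge v$. The limiting power $fv(f)$ is strictly log-concave, and its unique maximum lies at $\mu-w=wg$, that is, at $w=w^*$. Any positive $w^*$ can be reached by choosing $\mu$. By uniform convergence the optimal loads of the motors (\ref{example}) tend to this point. So the first inequality in (\ref{maxpower}), together with (\ref{heat}) and (\ref{fuel}), is saturated in the limit. The same holds for (\ref{front}) at all heavier loads, that is, for all $0<z\le g$.

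Inequality (\ref{sust}) is saturated too when $T=T_{\min}$, because the dissipation concentrates on the slow link $\{3,1\}$. When $T>T_{\min}$ we make $\{1,2\}$ the slow link and couple it to the coldest reservoir, by taking $R_{21}=\xi\zeta e^\mu$, $R_{12}=\xi$, $R_{13}=1$ and $R_{31}=\zeta e^w$. Then $J\sim\xi\zeta(e^\mu-e^w)p(1)$ as $\xi\to0$, and the curve (\ref{limit}) is recovered as $\zeta\to0$. So (\ref{sust}) is optimal for the geometric lengths in this case as well.

The example also shows what governs the factor $1/2$. Take $\mu$ as small as one likes, so that every link is arbitrarily close to detailed balance, and then let $m$ grow. Since $\mu-w^*\le1/(m-1)$, the efficiency at maximum power tends to 1. This does not contradict Ref.~\cite{GMS}, where the stationary distribution is held fixed, for here the load acts mainly by emptying the trap. \textit{The bound $1/2$ is guaranteed by the smallness of $\Omega$, and closeness to detailed balance alone does not suffice.} Our proofs do not cover periodically driven engines or rates that violate the kinetic assumption, and we leave open the corresponding optimal laws.

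\end{document}
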